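\documentclass[floatfix,prl,twocolumn,nofootinbib,aps]{revtex4-1}
\usepackage{amssymb,amsmath,bm,microtype}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\PBH}{\text{\tiny PBH}}
\newcommand{\GW}{\text{\tiny GW}}
\newcommand{\Pz}{{\cal P}_\zeta}
\newcommand{\head}[1]{\vspace{0.1cm}\noindent{{\bf{\em #1}}}}

\begin{document}

\title{Primordial black hole ringdown:\\
The amplitude of the signal and a universal gravitational wave floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The ringdown of newborn primordial black holes has been proposed as an irreducible source of gravitational waves, but its amplitude has been a free parameter, which vanishes for spherical collapse. We replace this parameter with two calculations. For holes formed by a thin shell imploding at the speed of light, the limit approached by domain walls and false-vacuum pockets, we solve the Einstein equations exactly to first order in the asphericity. This gives the whole spectrum and the amplitude of every quasinormal mode. We then show that, however they collapse, holes of mass $M$ convert primordial sound into gravitational waves. Well below the formation frequency the resulting background obeys $\Omega_\GW>0.18\,\Pz\,(2\pi fM)\,\Omega_\PBH$, where $\Pz$ is the curvature power spectrum. This guaranteed signal is too weak to be observed, whereas the ringdown of a subhorizon collapse can exceed the earlier estimate at the same frequency and abundance.
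\end{abstract}

\maketitle

\head{Introduction.} Gravitational waves (GWs) are among the few probes of the epoch in which primordial black holes (PBHs) may have formed (see~\cite{Sasaki,Carr} for reviews). Most predicted signals belong to one formation scenario, such as the collapse of large inflationary perturbations, of vacuum bubbles or of domain walls. A signal common to all scenarios would therefore be valuable.

De Luca, Iovino and Riotto~\cite{DIR} identified a candidate: the quasinormal modes (QNMs) through which each new hole settles down. They estimated the peak of the stochastic GW background (SGWB) as
\be\label{DIR}
h_0^2\Omega_{\GW,0}\simeq 2\cdot10^{-17}\left(\frac{|A|}{10^{-2}}\right)^{2} f_\PBH\,\frac{10^{-9}\,{\rm Hz}}{f_\GW}\,,
\ee
where $f_\PBH$ is the PBH fraction of the dark matter, and left the calculation of the QNM amplitude $A$ as an open problem. Later work~\cite{Yu} added a damped-sinusoid line shape and an $f^3$ infrared tail, still with an assumed efficiency. Two questions remain. How large is $A$ for a given collapse? And since a spherical collapse does not radiate, however fast its mass grows, is any emission guaranteed?

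Several earlier results bear on these questions. Emission by aspherical overdensities has been estimated with the quadrupole formula~\cite{Peaks,Escriva}. Ringdown has been computed numerically for stellar collapse~\cite{CPM} and for a massless particle falling into an existing hole~\cite{CL}, and its spectrum has been related to the reflectivity of the hole~\cite{Oshita,Rosato}. The Poisson fluctuations of PBHs induce a formation-independent SGWB~\cite{PVL,DLS,LST}, and the sound shells around different holes radiate when they collide~\cite{Shells}, but both effects need more than one hole. The radiation-era kernel is known analytically for purely adiabatic~\cite{ERR,KT} and purely isocurvature~\cite{DPR} sources, while mixed sources have been simulated on a lattice~\cite{Zeng}.

In this Letter we answer the first question for light-like collapse, by deriving the waveform from the shape of the collapsing object. We answer the second without reference to the collapse, by deriving a lower bound on the SGWB which is linear in the PBH abundance and contains no formation parameter. Our units have $G=c=1$, and the scale factor $a$ equals one today.

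\head{GWs from light-like collapse.} Independent emitters add in power, and the spectrum $\dd E/\dd\omega$ of each is unchanged when energy and frequency are redshifted. PBHs of mass $M$ and present density parameter $\Omega_\PBH$ thus give~\cite{Phinney}
\be\label{master}
\Omega_{\GW,0}(f)=2\pi fM\,\Omega_\PBH\,{\cal E}\,,\quad
{\cal E}\equiv\frac{1}{M^2}\left\langle\frac{\dd E}{\dd\omega}\right\rangle ,
\ee
with $\omega=2\pi f/a$. Our task is to compute ${\cal E}$.

A closed domain wall or false-vacuum pocket with initial radius $R_0\gg M$ is ultrarelativistic long before it forms a horizon, if friction is negligible~\cite{GVZ,DGV}. When also $\gamma\equiv2MH\ll1$, with $H$ the Hubble rate at formation, the cosmic fluid can be ignored near the hole. We model this limit, for $\omega\gg H,R_0^{-1}$, as a thin null shell imploding into flat space~\cite{Penrose} with no incoming GWs. The shell is specified by its position and its energy per unit solid angle at large radius,
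\be\label{shell}
t+r=\tau(\hat n)\,,\qquad \frac{\dd M}{\dd\Omega}=\frac{M}{4\pi}\left[1+\mu(\hat n)\right],
\ee
where $t$ and $r$ are the flat interior coordinates. We work to first order in $\mu$ and $\tau/M$ and to all orders in $M/r$.

Expand $\mu$ and $\tau$ in spherical harmonics, and the strain $h_++ih_\times$ in harmonics of spin weight two. Let $r_*=r+2M\ln(r/2M-1)$ and $u=v-2r_*$, where the advanced time $v$ vanishes on the shell. In Appendix~A we show that $\tilde h_{\ell m}=\int\dd u\,e^{i\omega u}h_{\ell m}$ is
\be\label{wave}
r\tilde h_{\ell m}=\frac{4iM\sqrt{N_\ell}}{\omega}\,
\frac{\mu_{\ell m}+3i\omega\tau_{\ell m}}{N_\ell-12iM\omega}\,{\cal R}_\ell(\omega)\,.
\ee
Here $N_\ell=(\ell+2)!/(\ell-2)!$, and ${\cal R}_\ell$ is the Regge--Wheeler reflection amplitude: the solution which is ingoing at the horizon behaves at infinity as $e^{-i\omega r_*}+{\cal R}_\ell e^{i\omega r_*}$.

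The radiated energy is $(r^2/16\pi)\sum_{\ell m}\int\dd u\,|\partial_uh_{\ell m}|^2$. The interference of $\mu$ and $\tau$ is odd in $\omega$ and cancels between positive and negative frequencies, leaving
\be\label{spec}
{\cal E}=\sum_{\ell\geq2,\,m}\frac{N_\ell\,|{\cal R}_\ell|^2}{\pi^2}\,
\frac{\langle|\mu_{\ell m}|^2+9\omega^2|\tau_{\ell m}|^2\rangle}{N_\ell^2+144M^2\omega^2}\,.
\ee
The reflectivity $|{\cal R}_\ell|^2$ is close to one below the fundamental QNM frequency and drops exponentially above it. Each multipole of the SGWB is therefore a ramp with a sharp edge, rather than a line. It rises as $f$ for an uneven energy distribution and as $f^3$ for a distorted shape.

The QNMs are the poles $\omega_n$ of ${\cal R}_\ell$, with residues $2\omega_nB_n$, where $B_n$ are Leaver's excitation factors~\cite{Leaver}. Each contributes $A_{\ell mn}(M/r)e^{-i\omega_nu}$ to $h_{\ell m}$, and the residue of Eq.~\eqref{wave} gives
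\be\label{amp}
A_{\ell mn}=\frac{8\sqrt{N_\ell}\,B_n}{N_\ell-12iM\omega_n}\left(\mu_{\ell m}+3i\omega_n\tau_{\ell m}\right).
\ee
The fundamental quadrupole has $M\omega_0\simeq0.3737-0.0890\,i$ and $B_0\simeq0.1269+0.0203\,i$~\cite{Leaver,ZBC}, so that
\be\label{amp2}
|A_{2m0}|\simeq0.216\,\left|\mu_{2m}+3i\omega_0\tau_{2m}\right| .
\ee
The amplitude is finite even though the mass grows instantaneously, so it does not scale with $\dot M$ as anticipated in Ref.~\cite{DIR}. Approximating $|{\cal R}_2|^2$ by a step at ${\rm Re}\,\omega_0$, the quadrupole carries the energy fraction\footnote{Ref.~\cite{DIR} normalizes the energy flux differently. Its amplitude should be compared with ours through $\epsilon\simeq0.2|A|^2$.}
\be\label{eff}
\epsilon\equiv E/M\approx0.02\,\bar\mu^2+0.008\,(\bar\tau/M)^2\,,
\ee
where $\bar\mu^2=\sum_m|\mu_{2m}|^2/4\pi$, and similarly for $\bar\tau$.

It remains to relate $\tau$ to the initial distortion $\delta R(\hat n)$. A front which is luminal from the start keeps its shape, so $\tau=\delta R$. A wall released from rest well inside the Hubble radius and driven by its tension has Lorentz factor $\gamma_w=R_0^2/R^2$. Its radial displacement $\xi$ obeys the linearized Nambu--Goto equation (see also~\cite{Widrow,GV})
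\be
\partial_t\big(R^2\gamma_w^3\,\partial_t\xi\big)+\lambda\gamma_w\,\xi=0\,,\quad\lambda\equiv(\ell-1)(\ell+2)\,.
\ee
With $y=(R/R_0)^4$ this is $16y(1-y)\xi_{yy}-4(1+y)\xi_y+\lambda\xi=0$. The solution starting from rest is $\xi=\delta R_{\ell m}\,{}_2F_1(\frac{\ell-1}{4},-\frac{\ell+2}{4};\frac12;1-y)$, and its limit for $y\to0$ is
\be\label{transfer}
\tau_{\ell m}=\frac{\sqrt\pi\,\Gamma(5/4)}{\Gamma\!\left(\frac{3-\ell}{4}\right)\Gamma\!\left(1+\frac\ell4\right)}\,\delta R_{\ell m}\,.
\ee
In particular $\tau_{2m}=\delta R_{2m}/2$. On dimensional grounds $\mu={\cal O}(\delta R/R_0)$, which is negligible in Eq.~\eqref{amp2}. Hence
\be\label{wall}
|A_{2m0}|\simeq0.12\,\frac{R_0}{M}\,\frac{|\delta R_{2m}|}{R_0}\,.
\ee
The initial ellipticity is amplified by the large factor $R_0/M$.

\head{GWs from any PBH.} Equation~\eqref{spec} vanishes for a spherical shell. The surroundings of a PBH are never spherical, however, because they contain the sound waves seeded by the curvature perturbation $\zeta$. We now compute the GWs that a hole produces from them, under three assumptions.

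(i) Formation is local. By some conformal time $\eta_f$, each hole and the disturbance left by its birth lie within one Hubble volume. The holes are Poisson distributed.

(ii) From $\eta_f$ until the mode $k=2\pi f$ is well inside the horizon, a perfect radiation fluid dominates, so that $a=a_1\eta$. The holes do not evaporate, and no other excess or deficit of nonrelativistic matter accompanies them.

(iii) On scales much larger than $\eta_f$, $\zeta$ is Gaussian and independent of the formation process.

We work at leading order in the abundance, in $\Pz$ and in $k\eta_f\ll1$. The collapse itself is arbitrary.

At fixed $\zeta$, the tensor field of the holes is a Poisson sum. Its mean is the field produced by the same mass spread smoothly, and we do not count it. Its variance is the number density times the integrated square of one term, which is Eq.~\eqref{master}. No fluid description of the PBH gas is used, so the wavelength may be shorter than the distance between holes. Next, expand the field of one hole in Hermite polynomials of the long modes of $\zeta$. Different orders are uncorrelated, so the linear term alone gives a lower bound, ${\cal E}\geq{\cal E}_\zeta$. Emission from the collapse cannot cancel it.

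On these scales the hole is a point mass. Its Newtonian-gauge potential obeys
\be\label{Phi}
\Phi''+\frac4\eta\Phi'-\frac13\nabla^2\Phi=-\frac{4\pi M}{3a}\,\delta^3({\bf x})\,,
\ee
where primes denote $\partial_\eta$ and the source is $4\pi a^2(\delta p-\delta\rho/3)$. One solution is $\Phi_M=-(M/a|{\bf x}|)(1-3|{\bf x}|^2/\eta^2)$ inside the sound horizon and zero outside. It is the real-space form of the isocurvature mode~\cite{DPR}. Appendix~B shows that all traces of the formation process are subleading to it. In Fourier space, $\Phi_M$ and the adiabatic potential are
\be
\Phi_M=-\frac{4\pi M}{aq^2}\,g\Big(\frac{q\eta}{\sqrt3}\Big),\quad
\Phi_\zeta=\frac23\,\zeta_{\bf p}\,T\Big(\frac{p\eta}{\sqrt3}\Big),
\ee
with $g(y)=1-2(\cos y+y\sin y-1)/y^2$ and $T(y)=3j_1(y)/y$.

The tensor part of the spatial metric $a^2(\delta_{ij}+h_{ij})$ satisfies~\cite{ERR,KT,DPR}
\be
h_{ij}''+\frac2\eta h_{ij}'-\nabla^2h_{ij}=\big[4\partial_i\Phi\partial_j\Phi+2\partial_iW\partial_jW\big]^{\rm TT},
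\ee
where $W=(\eta\Phi)'$. The kinetic stress of the hole is of order $M\zeta^2$ and does not enter. We keep the terms of order $M\zeta$ and project on a polarization tensor $e_{ij}$ of unit norm:
\be
(\partial_\eta^2+k^2)(\eta h_{\bf k})=-\frac{32\pi M}{3a_1}\!\int\!\frac{\dd^3p}{(2\pi)^3}\frac{e_{ij}p_ip_j}{q^2}\,\zeta_{\bf p}\,{\cal F}\,.
\ee
Here $q=|{\bf k}-{\bf p}|$ and, with $\chi=k\eta$, $b=p/(\sqrt3k)$ and $d=q/(\sqrt3k)$,
\be\label{F}
{\cal F}=2T(b\chi)\,g(d\chi)+\partial_\chi[\chi T(b\chi)]\;\chi\partial_\chi g(d\chi)\,.
\ee
At late times $\eta h_{\bf k}$ oscillates freely, with an amplitude set by $J=\int_0^\infty\dd\chi\,e^{i\chi}{\cal F}$. The energy in the waves is $E=(a/32\pi)\int\dd^3x\,h_{ij}'h_{ij}'$. The oscillation average gives a factor $1/2$, and the polarization sum gives $p_\perp^4/2$, where $p_\perp$ is the part of ${\bf p}$ normal to ${\bf k}$. We find
\be\label{floor}
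{\cal E}_\zeta=\frac{4}{9\pi}\int\frac{\dd^3p}{4\pi p^3}\,\Pz(p)\,\frac{p_\perp^4}{q^4}\,|J|^2\,.
\ee
The kernel is evaluated in Appendix~C. With $X=b^2+d^2-1$ and $K=3/(8b^3d^2)$,
\begin{align}
\frac{{\rm Re}\,J}{\pi K}&=2(X^2-d^4)\,\theta(b-1)-X^2\,\theta(b+d-1)\,,\nonumber\\
\frac{{\rm Im}\,J}{K}&=4bd^2-X^2\ln\left|\frac{(1+b)^2-d^2}{(1-b)^2-d^2}\right|\nonumber\\
&\quad+2(X^2-d^4)\ln\left|\frac{1+b}{1-b}\right| .\label{kernel}
\end{align}
At $b=1$ a sound wave converts into a GW of the same frequency in the static field of the hole. At $b+d=1$ it merges with the sound shell that surrounds the hole.

The integrand of Eq.~\eqref{floor} is nonnegative. Keeping only ${\rm Re}\,J$ on part of the domain, we obtain in Appendix~C
\be\label{bound}
{\cal E}\geq{\cal E}_\zeta>\frac{147\pi}{2500}\,\Pz>0.18\,\Pz\,,
\ee
where $\Pz$ now stands for the minimum of the spectrum on $k/3\leq p\leq\sqrt3k$. Together with Eq.~\eqref{master}, this is an irreducible SGWB which depends neither on $A$ nor on $\gamma$.

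For a scale-invariant spectrum, ${\cal E}_\zeta/\Pz$ is a finite number. Indeed the logarithms are square integrable, $J$ is bounded as $p$ or $q$ tends to zero, and $J={\cal O}(k/p)$ at large $p$. The emission from the collapse instead falls as $(k\eta_f)^2$, up to logarithms (Appendix~B). Equation~\eqref{floor} is therefore also the exact infrared limit of ${\cal E}$, and the SGWB ends in a tail $\Omega_{\GW,0}\propto f$. The causal $f^3$ law~\cite{CPS} imposed in Ref.~\cite{Yu} does not apply to this tail, because the source is still active when each mode enters the horizon.

\head{Detectability.} We take $h_0^2\Omega_\PBH=0.12f_\PBH$ and normalize $\Pz$ to its value on cosmic microwave background (CMB) scales~\cite{Planck}. The floor reads
\be\label{floornum}
h_0^2\Omega_{\GW,0}>1.4\cdot10^{-24}\,\frac{f_\PBH M}{M_\odot}\,\frac{f}{\rm nHz}\,\frac{\Pz}{2.1\cdot10^{-9}}\,.
\ee
For an extended mass function, $f_\PBH M$ becomes $\int M\,\dd f_\PBH$, taken over the holes formed well before the mode enters the horizon. Below about $10^{-11}$~Hz, neutrino free streaming violates assumption (ii), and Eq.~\eqref{floornum} is only an estimate.

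To compare with other induced signals, note that the PBH potentials have power ${\cal P}_M\sim fM\Omega_\PBH/\Omega_r$ at horizon entry, with $\Omega_r$ the present radiation density. The floor scales as $\Omega_r\Pz{\cal P}_M$. It thus exceeds the known radiation-era Poisson signal, $\Omega_r{\cal P}_M^2$, whenever ${\cal P}_M\ll\Pz$. For sub-solar masses this holds at all $k\eta_f\ll1$. In the same regime, however, the floor lies under the standard induced background $\Omega_r\Pz^2$, so we do not expect it to be observed.

The ringdown can be much louder. Its integrated abundance is $\epsilon\,a_f\Omega_\PBH$, where $a_f^2=2MH_0\sqrt{c_g\Omega_r}/\gamma$ for formation in the radiation era. With $h_0^2\Omega_r=4.2\cdot10^{-5}$ and the degrees-of-freedom factor $c_g=0.4$, the quadrupole edge $f_\GW=a_f{\rm Re}\,\omega_0/2\pi$ lies at\footnote{At equal $M$ and $\gamma$, this is about three times lower than the frequency quoted in Ref.~\cite{DIR}.}
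\be
f_\GW\simeq4.4\cdot10^{-8}\left(\frac{10^{-2}}{\gamma}\,\frac{M_\odot}{M}\right)^{1/2}{\rm Hz}\,.
\ee
For a distorted shell, Eq.~\eqref{eff} then gives
\be\label{final}
h_0^2\Omega^{\rm tot}_{\GW,0}\approx1.6\cdot10^{-15}\left(\frac{\bar\tau}{0.1M}\right)^{2}\frac{10^{-2}}{\gamma}\,f_\PBH\,\frac{\rm nHz}{f_\GW}\,.
\ee
This replaces Eq.~\eqref{DIR} for light-like collapse. The reference values correspond to a distortion of only $5\cdot10^{-4}$ Hubble radii, yet give about eighty times the benchmark of Eq.~\eqref{DIR}. At fixed frequency the mass also grows as $1/\gamma$, and limits on $f_\PBH$ must be read at that mass. In the CMB band these now include strong isocurvature bounds~\cite{Gerlach}. We do not derive new exclusion limits here.

\head{Discussion and conclusions.} We have computed the GWs generated by PBH formation in two regimes. For light-like collapse, Eqs.~\eqref{wave}--\eqref{amp} give the waveform, the spectrum and all QNM amplitudes in terms of the geometry of the shell. For an arbitrary collapse, Eqs.~\eqref{floor}--\eqref{bound} establish that an irreducible SGWB exists and fix its infrared form. The guaranteed signal is set by the ambient sound waves, while the size of the ringdown measures the asphericity of the collapse.

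Our ringdown result is linear in the asphericity, and its application to walls is a leading-order matching in $M/R_0$. Shells with $\tau\sim M$ call for numerical relativity, as does the ringdown after the collapse of a radiation overdensity, which we have not computed. Equation~\eqref{wave} offers an exact test for such codes. It would also be useful to extend the floor to $k\eta_f\sim1$, where it should become sensitive to the formation mechanism.

\head{Appendix A: The waveform.} We first give the shell a finite thickness. The background is the Vaidya metric
\be
\dd s^2=F\dd v^2-2\,\dd v\,\dd r-r^2\dd\Omega^2\,,\quad F=1-\frac{2{\cal M}(v)}{r}\,,
\ee
with ${\cal M}$ rising from zero at $v=0$ to $M$ (see~\cite{RPC,CSB} for its QNMs). In the perturbed spacetime, $v$ labels the wavefronts of the null dust. The energy that has entered by time $v$ is ${\cal M}(v)(1+\mu)/4\pi$ per steradian.

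We use the Newman--Penrose equations~\cite{NP} in the Newman--Unti tetrad~\cite{NU} of these fronts. Its background vectors, $l=\partial_r$ and $n=-\partial_v-(F/2)\partial_r$, are the time reverse of the usual outgoing ones. The stress tensor is proportional to $l_al_b$, so the only Ricci scalar is $\Phi_{22}$. This scalar is absent from the equation for the shear $\sigma$ and from the Bianchi identities for $D\Psi_1$ and $\Delta\Psi_0$. Since $\sigma$, $\Psi_0$ and $\Psi_1$ vanish in the background, these equations linearize as in vacuum~\cite{Teukolsky}:
\begin{gather}
\partial_r(r^2\sigma)=r^2\Psi_0\,,\qquad
\partial_r(r^4\Psi_1)=-\frac{r^3}{\sqrt2}\,\bar\eth\Psi_0\,,\nonumber\\
\Big[\partial_v+\frac F2\partial_r+\frac{F}{2r}+\frac{2{\cal M}}{r^2}\Big]\Psi_0=\frac{\eth\Psi_1}{\sqrt2\,r}+\frac{3{\cal M}}{r^3}\sigma\,.
\end{gather}
For one harmonic $Y$, set $\Psi_0=\psi\,\eth^2Y/2r^5$, $\Psi_1=P\,\eth Y/\sqrt2r^4$ and $\sigma=S\,\eth^2Y/2r^2$. Using $\bar\eth\eth^2Y=-\lambda\,\eth Y$ and $x=1/r$, we get
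\begin{gather}
S_x=-x\psi\,,\qquad P_x=-\lambda\psi/2\,,\nonumber\\
2\psi_v-x^2F\psi_x-4x(1-3{\cal M}x)\psi=2P+6{\cal M}S\,.\label{system}
\end{gather}
One $x$-derivative of the last line gives a closed wave equation for $\psi$. Its solution is fixed by the values of $\psi$ on the null surfaces $v=0$, where $\psi=0$, and $x=0$, which is past null infinity.

With no incoming GWs, the asymptotic shear is independent of $v$ and can be evaluated in the flat region. There the front~\eqref{shell} has extrinsic curvature $\delta_{AB}/r-\nabla_A\nabla_B\tau/r^2$, so $r^2\sigma\to\eth^2\tau/2$. The leading terms of the next two Bianchi identities give $r^3\Psi_2\to-{\cal M}(1+\mu)$ and $\partial_v(r^4\Psi_1)\to\eth(r^3\Psi_2)/\sqrt2$. Dropping harmonic indices,
\be
S=\tau\,,\qquad P_v=-{\cal M}\mu\qquad\text{at }x=0\,.
\ee
No derivative of ${\cal M}$ appears, so we can take the thin limit ${\cal M}=M\theta(v)$ with $\psi$ continuous. At $x=0$, Eq.~\eqref{system} integrates to $\psi=M(3\tau v-\mu v^2/2)$. Its transform $\int_0^\infty\dd v\,e^{i\omega v}\psi$, for ${\rm Im}\,\omega>0$, is
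\be\label{data}
\tilde\psi(0)=iM(\mu+3i\omega\tau)/\omega^3\,.
\ee

Now let $e^{-i\omega v}Z(x)$ be the horizon-regular solution of the Regge--Wheeler equation,
\be\label{RW}
2i\omega Z_x+(x^2FZ_x)_x=[\ell(\ell+1)-6Mx]Z\,,
\ee
normalized to $Z\to1+{\cal R}_\ell e^{2i\omega r_*}$. The $x$-derivative of Eq.~\eqref{RW} is Eq.~\eqref{system} with $\psi=Z_{xx}$, $S=Z-xZ_x$ and $P=-\lambda Z_x/2$. This is Chandrasekhar's transformation~\cite{Chandra} in our coordinates. The horizon-regular solution for $\psi$ is therefore $\tilde\psi=\tilde\psi(0)Z_{xx}/Z_{xx}(0)$.

For ${\rm Im}\,\omega>0$ the reflected wave vanishes at $x=0$. Evaluating Eq.~\eqref{RW} and its derivative there gives
\be\label{Zxx}
Z_x(0)=\frac{\ell(\ell+1)}{2i\omega}\,,\quad Z_{xx}(0)=-\frac{N_\ell-12iM\omega}{4\omega^2}\,.
\ee
The zero of $Z_{xx}(0)$ and all the QNMs lie in the lower half-plane, so we may continue to real $\omega$. In the wave zone $Z_{xx}\to-4\omega^2r^4{\cal R}_\ell e^{2i\omega r_*}$, and $\Psi_0=-2\partial_u^2(h_++ih_\times)$ in our tetrad. Since $\eth^2Y=\sqrt{N_\ell}\,{}_2Y$, it follows that $r\tilde h=-\sqrt{N_\ell}\,{\cal R}_\ell\,\tilde\psi(0)/Z_{xx}(0)$. With Eqs.~\eqref{data} and~\eqref{Zxx}, this is Eq.~\eqref{wave}.

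We give two checks. For $\tau=0$ the same equations describe a massless particle of energy $E_0$ falling radially into an existing hole, with $M^2\sum_m|\mu_{\ell m}|^2=4\pi(2\ell+1)E_0^2$. Equation~\eqref{spec} gives $\dd E_\ell/\dd\omega\to4(2\ell+1)E_0^2/\pi N_\ell$ at low frequency. For $\ell=2,3,4$ the coefficients are $0.265$, $0.074$ and $0.032$, against the numerical values $0.265$, $0.075$ and $0.032$ of Ref.~\cite{CL}. The step approximation gives $E_2\approx0.1E_0^2/M$, as also found there.

The shape term can be checked in flat space at low frequency. Each element of the shell follows ${\bf x}={\bf w}-t\hat n$, with ${\bf w}=\tau\hat n+\nabla\tau$. We integrate these lines up to $t=0$, and use $\int T^{ij}\dd^3x=\partial_t\int x^{(i}T^{j)0}\dd^3x$ for later times. For emission along $z$,
\be
\tilde T_{ij}=\int\dd M\left[\frac{n_in_j(1-i\omega w_z)}{i\omega(1+n_z)}+w_{(i}n_{j)}\right].
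\ee
With $(\mu,\tau)=(\mu_0,\tau_0)(n_x^2-n_y^2)$ we get $r\tilde h_+=2(\tilde T_{xx}-\tilde T_{yy})=2M(\mu_0+3i\omega\tau_0)/3i\omega$. Equation~\eqref{wave} agrees, because ${\cal R}_2\to-1$ and $\eth^2(n_x^2-n_y^2)=4$ on the axis.

\head{Appendix B: Independence of the formation process.} We coarse-grain on a scale between $\eta_f$ and $1/k$, so that short-distance nonlinearities enter through an effective stress tensor~\cite{BNSZ}, and count powers of $k$ for a fixed mechanism. The formation process can affect the long modes in three ways.

First, it sets $\Phi$ and $\Phi'$ at $\eta_f$. By assumption (i) these data are localized, so their Fourier transforms are bounded as $q\to0$. The same holds for $\Phi_M$. The difference solves the homogeneous version of Eq.~\eqref{Phi}, whose superhorizon solutions are constant or decaying. It is thus ${\cal O}(q^0)$ at horizon entry, when $\Phi_M$ has grown to ${\cal O}(M/a_1q)$.

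Second, it leaves behind sound, shocks, free radiation and a recoil of the hole. By assumption (ii) the energy and integrated stress of this debris decay at least as $1/a$. They enter the equations as the point mass does, with an extra factor $\eta_f/\eta$. Integrating up to $\eta\sim1/k$ gives a relative contribution of order $k\eta_f\ln(1/k\eta_f)$.

Third, accretion and the finite size of the hole are controlled by $MH$ and $Mk/a$. Both are ${\cal O}(k^2\eta_f^2)$ at horizon entry.

The term linear in $\zeta$ therefore has relative corrections of order $k\eta_f$, up to logarithms. The spherical field $\Phi_M$ does not radiate by itself, so the amplitude independent of $\zeta$ carries the same factor. It contributes to ${\cal E}$ at order $(k\eta_f)^2$.

\head{Appendix C: The kernel and the bound.} The functions in Eq.~\eqref{F} are Fourier transforms of densities supported on $[-1,1]$:
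\begin{align}
T&\leftrightarrow\tfrac34(1-s^2)\,,& \partial_y(yT)&\leftrightarrow\tfrac32s^2\,,\nonumber\\
g&\leftrightarrow\delta(t)-|t|\,,& y\partial_yg&\leftrightarrow2|t|-\delta(|t|-1)\,.
\end{align}
Hence ${\cal F}=\int\dd\nu\,e^{-i\nu\chi}\varrho(\nu)$, where, with $s=(\nu-td)/b$,
\begin{align}
\varrho=\frac{3}{2b}\int_{|t|,|s|\leq1}\!\!\dd t\,\big[&(1-s^2)\delta(t)-s^2\delta(|t|-1)\nonumber\\
&+|t|(3s^2-1)\big]\,.
\end{align}
The delta functions at $t=\pm1$ carry full weight. An antiderivative of $t(3s^2-1)$ is
\be
G(t)=\frac{b}{d^2}(1-s^2)\Big[\nu s-\frac b4(1+3s^2)\Big].
\ee
It vanishes at $s=\pm1$, so only the points $t=0,\pm1$ contribute. Let $X_\nu=b^2+d^2-\nu^2$. At $t=\pm1$ one has $G-s^2=-X_\nu^2/4b^2d^2$, and at $t=0$ one has $1-s^2-2G=(X_\nu^2-d^4)/2b^2d^2$. Thus
\be
\frac{\varrho}{K}=2(X_\nu^2-d^4)\,\theta(b-|\nu|)-X_\nu^2\sum_\pm\theta(b-|\nu\pm d|)\,.
\ee
The elementary integral $J=i\int\dd\nu\,\varrho/(1-\nu+i0)$ gives Eq.~\eqref{kernel}, once we use the triangle inequality $|b-d|\leq1/\sqrt3$.

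For the bound, we keep the region $b+d>1$, $b^2+d^2<1$. There ${\rm Re}\,J=-\pi KX^2$ and $k/3<p<\sqrt3k$. In units $k=1$ the measure is $\dd^3p=2\pi pq\,\dd p\,\dd q$, so
\be
\frac{{\cal E}_\zeta}{\Pz}>\frac{243\pi}{32}\int\dd p\,\dd q\,\frac{q\,p_\perp^4X^4}{(pq)^8}\,.
\ee
Apart from the factor $q$, the integrand and the region are symmetric in $p$ and $q$. We may therefore replace that factor by $(p+q)/2$. Now set $z=(p+q)^2$, $t=p-q$ and $\kappa=1-t^2$. Then $p_\perp^2=\kappa(z-1)/4$, $pq=(z-t^2)/4$ and $X=(z+t^2-6)/6$, and the right-hand side becomes
\be
3\pi\int_{-1}^1\dd t\,\kappa^2\int_3^{6-t^2}\!\dd z\,\frac{(z-1)^2(6-z-t^2)^4}{(z-t^2)^8}\,.
\ee
With $w=(6-z-t^2)/(z-t^2)$, the inner integral is
\be
\int_0^1\dd w\,\frac{w^4[4+\kappa(1-w)]^2}{8(2+\kappa)^3}\geq\frac{12+\kappa}{30(2+\kappa)^3}\,,
\ee
where we dropped the $\kappa^2$ term of the numerator. The last function is convex in $\kappa$. The weight $\kappa^2\dd t$ has total mass $16/15$ and mean $\kappa=6/7$. Jensen's inequality then gives
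\be
\frac{{\cal E}_\zeta}{\Pz}>\frac{\pi}{10}\cdot\frac{16}{15}\cdot\frac{90/7}{(20/7)^3}=\frac{147\pi}{2500}\,,
\ee
which is Eq.~\eqref{bound}.

\begin{thebibliography}{99}
\bibitem{Sasaki} M.~Sasaki, T.~Suyama, T.~Tanaka and S.~Yokoyama, Class. Quant. Grav. {\bf 35}, 063001 (2018).
\bibitem{Carr} B.~Carr, K.~Kohri, Y.~Sendouda and J.~Yokoyama, Rept. Prog. Phys. {\bf 84}, 116902 (2021).
\bibitem{DIR} V.~De Luca, A.~J.~Iovino and A.~Riotto, arXiv:2507.04083.
\bibitem{Yu} D.-H.~Yu, J.-Z.~Zhang and Y.~Cai, arXiv:2602.16292.
\bibitem{Peaks} V.~De Luca, V.~Desjacques, G.~Franciolini and A.~Riotto, arXiv:1905.13459.
\bibitem{Escriva} A.~Escriv\`a, T.~Harada, K.~Kohri, T.~Terada and C.-M.~Yoo, arXiv:2605.04487.
\bibitem{CPM} C.~T.~Cunningham, R.~H.~Price and V.~Moncrief, Astrophys. J. {\bf 224}, 643 (1978); {\bf 230}, 870 (1979).
\bibitem{CL} V.~Cardoso and J.~P.~S.~Lemos, arXiv:gr-qc/0202019.
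\bibitem{Oshita} N.~Oshita, arXiv:2309.05725.
\bibitem{Rosato} R.~F.~Rosato, M.~De Amicis and P.~Pani, arXiv:2603.20490.
\bibitem{PVL} T.~Papanikolaou, V.~Vennin and D.~Langlois, arXiv:2010.11573.
\bibitem{DLS} G.~Dom\`enech, C.~Lin and M.~Sasaki, arXiv:2012.08151.
\bibitem{LST} K.~D.~Lozanov, M.~Sasaki and V.~Takhistov, arXiv:2304.06709.
\bibitem{Shells} X.-X.~Zeng {\it et al.}, arXiv:2504.11275.
\bibitem{ERR} J.~R.~Espinosa, D.~Racco and A.~Riotto, arXiv:1804.07732.
\bibitem{KT} K.~Kohri and T.~Terada, arXiv:1804.08577.
\bibitem{DPR} G.~Dom\`enech, S.~Passaglia and S.~Renaux-Petel, arXiv:2112.10163.
\bibitem{Zeng} X.-X.~Zeng, arXiv:2510.02106.
\bibitem{Phinney} E.~S.~Phinney, arXiv:astro-ph/0108028.
\bibitem{GVZ} J.~Garriga, A.~Vilenkin and J.~Zhang, arXiv:1512.01819.
\bibitem{DGV} H.~Deng, J.~Garriga and A.~Vilenkin, arXiv:1612.03753.
\bibitem{Penrose} R.~Penrose, Ann. N.Y. Acad. Sci. {\bf 224}, 125 (1973).
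\bibitem{Leaver} E.~W.~Leaver, Phys. Rev. D {\bf 34}, 384 (1986).
\bibitem{ZBC} Z.~Zhang, E.~Berti and V.~Cardoso, Phys. Rev. D {\bf 88}, 044018 (2013).
\bibitem{Widrow} L.~M.~Widrow, Phys. Rev. D {\bf 39}, 3576 (1989).
\bibitem{GV} J.~Garriga and A.~Vilenkin, Phys. Rev. D {\bf 44}, 1007 (1991).
\bibitem{CPS} R.-G.~Cai, S.~Pi and M.~Sasaki, arXiv:1909.13728.
\bibitem{Planck} N.~Aghanim {\it et al.} (Planck), arXiv:1807.06209.
\bibitem{Gerlach} C.~Gerlach, Y.~Gouttenoire, A.~J.~Iovino and N.~Leister, arXiv:2508.08238.
\bibitem{RPC} J.~Redondo-Yuste, D.~Pere\~niguez and V.~Cardoso, arXiv:2312.04633.
\bibitem{CSB} L.~Capuano, L.~Santoni and E.~Barausse, arXiv:2407.06009.
\bibitem{NP} E.~Newman and R.~Penrose, J. Math. Phys. {\bf 3}, 566 (1962).
\bibitem{NU} E.~T.~Newman and T.~W.~J.~Unti, J. Math. Phys. {\bf 3}, 891 (1962).
\bibitem{Teukolsky} S.~A.~Teukolsky, Astrophys. J. {\bf 185}, 635 (1973).
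\bibitem{Chandra} S.~Chandrasekhar, Proc. R. Soc. Lond. A {\bf 343}, 289 (1975).
\bibitem{BNSZ} D.~Baumann, A.~Nicolis, L.~Senatore and M.~Zaldarriaga, arXiv:1004.2488.
\end{thebibliography}

\end{document}
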